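# Poincaré inequalities and quasiconvexity on rough hypersurfaces in hypergenerated Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Donne, Nalon, Paddeu and Verzellesi characterized hypergenerated Carnot groups in two ways: sets with locally constant normal are flat, and smooth non-characteristic hypersurfaces are locally quasiconvex. We strengthen both statements. In a hypergenerated group of any step, the boundary of every two-sided chord-arc domain supports a (1,1)-Poincaré inequality and is quasiconvex, with uniform constants. This includes intrinsic Lipschitz graphs with arbitrary Lipschitz constant. Flatness is upgraded to a linear stability estimate for all sets of finite perimeter. We also show that characteristic points can be allowed exactly when the step is at most two, and we extend the higher-codimension characterization to $C^1_H$ submanifolds.

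## 1. Introduction

### 1.1 Notation

Let $G$ be a Carnot group with Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_s$, rank $m\ge2$ and homogeneous dimension $Q$. We use exponential coordinates. Fix an orthonormal basis $X_1,\dots,X_m$ of $V_1$ and put $\nabla f=(X_1f,\dots,X_mf)$. We write $d$ for the Carnot–Carathéodory distance, $B(x,r)$ for its open balls, $B_r=B(0,r)$, $\delta_r$ for the dilations, and $|\cdot|$ for Haar measure. The projection $\pi:G\to V_1$ is a homomorphism. For a unit vector $X\in V_1$, put $h_X=\langle\pi(\cdot),X\rangle$ and $W_X=\ker h_X$.

The group is *hypergenerated of order $k$* if $[\mathfrak g,\mathfrak g]\subset\operatorname{Lie}(P)$ for every subspace $P\subset V_1$ of codimension $k$. Equivalently, $[P,P]=V_2$ for all such $P$ [LNPV, Proposition 3.3]. *Hypergenerated* means of order 1.

For $S\subset G$, let $d_S(x,y)\ge d(x,y)$ be the infimum of the lengths of horizontal curves in $S$ from $x$ to $y$. We call $S$ *locally quasiconvex* if each point of $S$ has a neighbourhood on which $d_S\le Cd$ for some $C$.

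If $E$ has locally finite perimeter, we write $\nabla 1_E=\nu\mu$, where $\mu$ is the perimeter measure and $|\nu|=1$. The tangential gradient on $S=\partial E$ is
$$\nabla_Sf=\nabla f-\langle\nabla f,\nu\rangle\nu .$$

An *intrinsic $L$-Lipschitz graph* is a set $\Gamma=\{w\exp(\phi(w)X):w\in W_X\}$, with $\phi:W_X\to\mathbb R$, such that
$$p,q\in\Gamma,\quad p^{-1}q=w\exp(tX),\quad w\in W_X\quad\Longrightarrow\quad |t|\le L\,d(0,w).$$
A *$C^1_H$ submanifold of codimension $k$* is locally the zero set of a continuous map into $\mathbb R^k$ whose horizontal differential is continuous and of rank $k$. In every nonabelian Carnot group, such sets can be Euclidean fractals [MaMi].

### 1.2 Previous results

Le Donne, Nalon, Paddeu and Verzellesi [LNPV, Theorem 1.1] proved that the following are equivalent:

1. $G$ is hypergenerated;
2. boundaries of finite-perimeter sets with locally constant normal are locally vertical hyperplanes;
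3. smooth non-characteristic hypersurfaces are locally quasiconvex.

Their Theorem 5.1 is the analogue of (1)⇔(3) for smooth non-characteristic submanifolds of codimension $k$. Earlier cases of (2) are in [Mo, PSV], and of (3) in [AL]. Qualitative horizontal connectivity of certain smooth hypersurfaces with characteristic points was studied in [TY].

For rough hypersurfaces, the closest results I know are the following.

- In the Heisenberg groups $\mathbb H^n$, $n\ge2$, Citti, Manfredini, Pinamonti and Serra Cassano [CMPS] proved a Poincaré-type inequality for the vector fields attached to an intrinsic Lipschitz graph.
- In Euclidean space, Tapiola and Tolsa [TT] used layer potentials to prove that boundaries of two-sided chord-arc domains support a (1,1)-Poincaré inequality and are quasiconvex.

No novelty is claimed for these two special cases.

### 1.3 New results

**Definition.** Let $M\ge2$ and $0<r_0\le\infty$. Let $E$ be an open set of locally finite perimeter with $S=\partial E\neq\emptyset$. Put $E^+=E$ and $E^-=G\setminus\overline E$. We write $E\in\mathcal C(M,r_0)$ if the following hold for all $x\in S$ and $0<r<r_0$.

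- **(A1)** $\mu(B(x,r))\le Mr^{Q-1}$.
- **(A2)** There are $y^\pm\in E^\pm$ with $d(x,y^\pm)\le r/2$ and $d(y^\pm,S)\ge r/M$.
- **(A3)** For each sign, any $y,z\in E^\pm\cap B(x,r)$ are joined by a path in $E^\pm\cap B(x,Mr)$ whose distance from $S$ is at least $\min\{d(y,S),d(z,S)\}/M$.

This is the form of the two-sided chord-arc condition that we use. It involves no smoothness or flatness.

**Theorem A.** *Let $G$ be hypergenerated. There are $C,\lambda$, depending only on $G$ and $M$, such that every $E\in\mathcal C(M,r_0)$ satisfies*
$$\int_{B(x,r)}|f-f_{x,r}|\,d\mu\le Cr\int_{B(x,\lambda r)}|\nabla_Sf|\,d\mu \tag{1.1}$$
*for $f\in C^\infty(G)$, $x\in S$ and $\lambda r<r_0$. Here $f_{x,r}$ is the $\mu$-mean of $f$ on $B(x,r)$. Moreover,*
$$d_S(x,y)\le C\,d(x,y)\qquad\text{for }x,y\in S\text{ with }\lambda d(x,y)<r_0. \tag{1.2}$$
*If $r_0=\infty$, then $(S,d,\mu)$ is Ahlfors $(Q-1)$-regular and supports a weak (1,1)-Poincaré inequality for upper gradients.*

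**Theorem B.** *The following are equivalent.*

- (i) *$G$ is hypergenerated.*
- (ii) *There are $C,\lambda$ such that, for every ball $B(x,r)$, every set $E$ of finite perimeter in $B(x,\lambda r)$ and every unit $X\in V_1$,*
$$\min_{c\in\mathbb R}\big|(E\,\triangle\,\{h_X>c\})\cap B(x,r)\big|\le Cr\int_{B(x,\lambda r)}|\nu-X|\,d\mu .$$
- (iii) *Every intrinsic Lipschitz graph satisfies (1.2) with $r_0=\infty$.*
- (iv) *Every intrinsic Lipschitz graph, with the perimeter measure of its supergraph, satisfies (1.1) with $r_0=\infty$.*
- (v) *Every $C^1_H$ hypersurface is locally quasiconvex.*

*In this case the constants in (iii) and (iv) depend only on $G$ and the Lipschitz constant.*

Statement (2) corresponds to a vanishing right side in (ii). Statement (3) is the smooth case of (v).

**Theorem C.** *The following are equivalent, where hypersurfaces are embedded and may have characteristic points.*

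- (a) *$G$ is hypergenerated and has step at most 2.*
- (b) *Every Euclidean $C^{1,1}$ hypersurface is locally quasiconvex.*
- (c) *Every $C^\infty$ hypersurface is locally quasiconvex.*

*In this case (1.1) also holds locally on every $C^{1,1}$ hypersurface. In step 2, one cannot replace $C^{1,1}$ in (b) by $C^{1,\alpha}$ for any $\alpha<1$.*

**Theorem D.** *Let $1\le k<m$. Then $G$ is hypergenerated of order $k$ if and only if every $C^1_H$ submanifold of codimension $k$ is locally quasiconvex.*

We do not prove a Poincaré inequality in codimension $k\geq2$.

The proof of (3) in [LNPV] takes iterated brackets of vector fields tangent to $S$. These are not available on rough sets. Our substitute is a unique continuation theorem in the ambient group (Proposition 2.1). It shows that a function with vanishing weak tangential gradient is constant. Compactness then gives a two-scale inequality, which we iterate. The idea of deriving a Poincaré inequality from compactness and indecomposability goes back to Bombieri and Giusti [BG].

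### 1.4 Standard tools

**Sobolev–Poincaré inequality** [GN]. If $u$ has bounded variation in a ball $B$, then
$$\|u-u_B\|_{L^{Q/(Q-1)}(B)}\le C|\nabla u|(B).$$
Hence, if a set $E$ and its complement each contain a ball of radius $r/M$ inside $B(x,r)$, then
$$|\nabla1_E|(B(x,r))\ge c_0r^{Q-1},\qquad c_0=c_0(G,M)>0. \tag{1.3}$$
For $E\in\mathcal C(M,r_0)$ this applies to all $x\in S$ and $r<r_0$, so $\operatorname{spt}\mu=S$. Also $|S|=0$, by (A2) and the Lebesgue density theorem.

**Holmgren's theorem** [Jo, Chapter 3]. Consider a smooth solution of a square first-order linear system with real-analytic coefficients. If it vanishes on one side of an analytic hypersurface that is non-characteristic for the system at $p$, then it vanishes near $p$.

**Bony's theorem** [Bo, Théorème 2.1]. Let $Z$ be relatively closed in an open set $O$, and let $Y$ be a smooth vector field. Suppose that $Y(p)$ is tangent to $\partial D$ whenever $D\subset O\setminus Z$ is an open Euclidean ball and $p\in Z\cap\partial D$. Then every integral curve of $Y$ in $O$ that meets $Z$ lies in $Z$.

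**Cutoffs and mollifiers.** Let $0\le\psi_{x,r}\le1$ be a smooth cutoff, equal to 1 on $B(x,r)$ and supported in $B(x,2r)$, obtained from a fixed one by translation and dilation. Thus $|Y\psi_{x,r}|\le C|Y|r^{-j}$ for $Y\in V_j$. We mollify a measure $T$ by
$$T_\varepsilon(x)=\int\chi_\varepsilon(xz^{-1})\,dT(z),$$
where $\chi_\varepsilon\geq0$ is a smooth approximate identity supported in $B_\varepsilon$. Mollification commutes with left-invariant vector fields and does not increase total mass.

## 2. Unique continuation

Let $K$ be the space of skew-symmetric matrices $(a_{ij})$ with $\sum a_{ij}[X_i,X_j]=0$. Call an $\mathbb R^m$-valued distribution $T$ *quadratically closed* if
$$\sum_{i,j}a_{ij}X_iT_j=0\qquad\text{for all }(a_{ij})\in K.$$
This is the lowest-weight part of closedness in Rumin's complex [Ru].

Horizontal gradients are quadratically closed, because $\sum a_{ij}X_iX_j=0$. Apply this to $\nabla 1_E=\nu\mu$. The Leibniz rule and skew-symmetry give, for smooth $f$,
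$$\sum_{i,j}a_{ij}X_i(f\nu_j\mu)=\sum_{i,j}a_{ij}(X_if)\nu_j\,\mu=\sum_{i,j}a_{ij}(\nabla_Sf)_i\,\nu_j\,\mu. \tag{2.1}$$
In Euclidean space these are the tangential derivatives used in [HMT, TT].

In general $\mathfrak g$ also has relations of degree higher than two, and quadratic closedness does not involve them. The next proposition recovers the corresponding equations.

**Proposition 2.1.** *Let $G$ be hypergenerated, and let $O\subset G$ be open, connected and simply connected. Let $T\in C^\infty(O;\mathbb R^m)$ be quadratically closed and vanish on a nonempty open set $O'\subset O$. Then $T=\nabla u$ for some $u\in C^\infty(O)$.*

*Proof.* **Step 1: extension to the free Lie algebra.** Let $\mathfrak f=\bigoplus_{j\ge1}\mathfrak f_j$ be the free Lie algebra on $V_1$, and let $a\mapsto\bar a$ be its projection onto $\mathfrak g$. The kernel is a graded ideal $\mathfrak r=\bigoplus_{j\ge2}\mathfrak r_j$, with $\mathfrak r_j=\mathfrak f_j$ for $j>s$. Let $\mathfrak q$ be the graded ideal generated by $\mathfrak r_2$.

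The space $\mathfrak g\times C^\infty(O)$ is a Lie algebra with bracket
$$[(X,v),(Y,w)]=([X,Y],Xw-Yv).$$
The map $X_i\mapsto(X_i,T_i)$ extends to a homomorphism $a\mapsto(\bar a,\tau(a))$ on $\mathfrak f$. Thus
$$\tau([a,b])=\bar a\,\tau(b)-\bar b\,\tau(a). \tag{2.2}$$
Every $\tau(a)$ vanishes on $O'$.

An element of $\mathfrak r_2$ has the form $a=\sum a_{ij}[X_i,X_j]$ with $(a_{ij})\in K$. Then $\tau(a)=2\sum a_{ij}X_iT_j=0$. So $\mathfrak r_2$ lies in the kernel of the homomorphism, and therefore $\tau(\mathfrak q)=0$.

**Step 2: an algebraic identity.** We claim that, for every hyperplane $P\subset V_1$,
$$\mathfrak f_{j+1}=[P,\mathfrak f_j]+\mathfrak q_{j+1}\qquad(j\ge1). \tag{2.3}$$
Write $V_1=\mathbb RX\oplus P$, and let $\mathfrak p$ be the subalgebra of $\mathfrak f/\mathfrak q$ generated by $P$. The degree-two part of $\mathfrak f/\mathfrak q$ is $V_2=[P,P]$, so $[X,P]\subset\mathfrak p$. Since $\operatorname{ad}X$ is a derivation, $[X,\mathfrak p]\subset\mathfrak p$. Hence $\mathbb RX+\mathfrak p$ is a subalgebra containing $V_1$, so it equals $\mathfrak f/\mathfrak q$. Its part of degree $j+1$ is $[P,\mathfrak p_j]$, which proves (2.3).

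**Step 3: $\tau$ vanishes on $\mathfrak f_{s+1}$.** Let $b_1,\dots,b_N$ be a basis of $\mathfrak f_{s+1}$, and put $U=(\tau(b_1),\dots,\tau(b_N))$. Since $\bar b_l=0$, (2.2) gives $\tau([Y,b_l])=Y\tau(b_l)$ for $Y\in V_1$.

Let $X,Y_1,\dots,Y_{m-1}$ be any basis of $V_1$. Apply (2.3) to each $[X,b_l]$, with $P=\operatorname{span}\{Y_i\}$, and then apply $\tau$. We obtain constant $N\times N$ matrices $A_i$ such that
$$XU-\sum_{i=1}^{m-1}A_i\,Y_iU=0\quad\text{in }O. \tag{2.4}$$
In exponential coordinates this system has polynomial coefficients.

Let $Z$ be the support of $U$ in $O$. Let $D\subset O\setminus Z$ be a Euclidean ball, let $p\in Z\cap\partial D$, and let $\xi$ be a conormal to $\partial D$ at $p$. Suppose that $\xi$ does not annihilate the horizontal space at $p$. Choose the basis so that $\xi(X(p))=1$ and $\xi(Y_i(p))=0$. The principal symbol of (2.4) at $(p,\xi)$ is then the identity matrix. By Holmgren's theorem $U=0$ near $p$, contradicting $p\in Z$.

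So every $X_i(p)$ is tangent to $\partial D$. By Bony's theorem, $Z$ is invariant under the local flows of all the $X_i$. By the Chow–Rashevskii theorem, $Z$ is open. It is also closed in $O$ and misses $O'$, so it is empty.

**Step 4: descent.** We now know that $\tau(\mathfrak r_{s+1})=0$. By (2.2), $\tau(\mathfrak r_j)=0$ for all $j>s$.

Suppose that $\tau(\mathfrak r_{j+1})=0$ and $a\in\mathfrak r_j$. Then $X_i\tau(a)=\tau([X_i,a])=0$ for every $i$. So $\tau(a)$ is constant, and it vanishes on $O'$. Downward induction gives $\tau(\mathfrak r)=0$.

Therefore $\vartheta(\bar a)=\tau(a)$ defines a smooth 1-form $\vartheta$ on $O$ with $\vartheta(X_i)=T_i$. Identity (2.2) says that $\vartheta$ is closed. Since $O$ is simply connected, $\vartheta$ has a primitive $u$. ∎

Fix a Euclidean ball $O_1$ and a number $\kappa=\kappa(G)\ge2$ with $B_1\subset O_1\Subset B_\kappa$.

**Lemma 2.2 (constancy).** *Let $G$ be hypergenerated and $R\ge2$. Let $\sigma:G\to\mathbb R$ be continuous, with Haar-null zero set $S$. Suppose that each of the two sets $\{\pm\sigma>0\}\cap B_2$ lies in a single component of $B_R\setminus S$. Let $T$ be a finite, quadratically closed, $\mathbb R^m$-valued measure on $B_{\kappa R}$, concentrated on $S$. Then*
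$$T=c\,\nabla1_{\{\sigma>0\}}\quad\text{in }B_2$$
*for some constant $c$.*

*Proof.* For small $\varepsilon$, the mollification $T_\varepsilon$ is smooth and quadratically closed on the convex set $\delta_RO_1\supset B_R$. It vanishes on a small ball compactly contained in $B_R\setminus S$. By Proposition 2.1, $T_\varepsilon=\nabla u_\varepsilon$, and we may take $u_\varepsilon$ with mean zero on $B_R$.

By the Sobolev–Poincaré inequality, the $u_\varepsilon$ are bounded in $L^{Q/(Q-1)}(B_R)$. A weak subsequential limit $u$ satisfies $\nabla u=T$ in $B_R$. So $u$ is a.e. constant on each component of $B_R\setminus S$. In particular $u=c^\pm$ a.e. on $\{\pm\sigma>0\}\cap B_2$. Since $|S|=0$, the claim holds with $c=c^+-c^-$. ∎

## 3. Proof of Theorem A

In this section $G$ is hypergenerated, $E\in\mathcal C(M,r_0)$, and $\Lambda=2\kappa M$. Left translations preserve the class $\mathcal C(M,r_0)$, and dilations only rescale $r_0$.

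The *signed distance* of $E$ equals $\pm d(\cdot,S)$ on $E^\pm$ and $0$ on $S$. It is 1-Lipschitz, because $G$ is geodesic.

**Lemma 3.1.** *Let $x\in S$ and $2r<r_0$. If two disjoint open sets $U_1,U_2$ cover $S\cap B(x,\Lambda r)$, then only one of them meets $S\cap B(x,r)$.*

*Proof.* Assume $x=0$ and $r=1$. Near each point of $B_\Lambda$, the measure $T=1_{U_1}\nu\mu$ equals either $\nabla1_E$ or $0$. So it is quadratically closed. By (A3), Lemma 2.2 applies to the signed distance with $R=2M$. Hence $1_{U_1}$ is $\mu$-a.e. constant in $B_2$. Since $\operatorname{spt}\mu=S$, the claim follows. ∎

### 3.1 A two-scale inequality

For $f\in C^\infty(G)$ put
$$\omega(x,r)=\min_{c\in\mathbb R}\int_{B(x,r)}|f-c|\,d\mu .$$
This quantity is monotone under inclusion of balls. It is Borel in $x$, since it is also the infimum over rational $c$.

**Lemma 3.2.** *There is $C_0=C_0(G,M)$, and for each $\varepsilon\in(0,1/8]$ there is $C_1=C_1(G,M,\varepsilon)$, with the following property. Let $x\in S$ and $2\Lambda^2r<r_0$. Let $\{x_i\}$ be a maximal $\varepsilon r$-separated subset of $S\cap B(x,\Lambda^2r)$. Then*
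$$\omega(x,r)\le C_0\sum_i\omega(x_i,3\varepsilon r)+C_1r\int_{B(x,\Lambda r)}|\nabla_Sf|\,d\mu .$$

It is essential that $C_0$ does not depend on $\varepsilon$.

*Proof.* By scaling, take $x=0$ and $r=1$. With $c_0$ from (1.3), put
$$\theta=\frac{c_0}{2\cdot3^{Q-1}M},\qquad C_0=2(1+\theta^{-1}).$$
Fix $\varepsilon$ and suppose that no $C_1$ works. Then there are sets $E_n\in\mathcal C(M,2\Lambda^2)$ with $0\in S_n$, nets $\{x_{n,i}\}$, and smooth functions $f_n$ such that
$$\omega_n(0,1)=1,\qquad\sum_i\omega_n(x_{n,i},3\varepsilon)\le\frac1{C_0},\qquad\int_{B_\Lambda}|\nabla_{S_n}f_n|\,d\mu_n\to0. \tag{3.1}$$
The nets have bounded cardinality. Passing to a subsequence, we may assume that the cardinality is constant and that $x_{n,i}\to x_i$. Put $D_{n,i}=B(x_{n,i},3\varepsilon)$, and let $c_{n,i}$ attain the minimum in $\omega_n(x_{n,i},3\varepsilon)$.

**Step 1: an $L^1$ bound.** The balls $B(x_{n,i},\varepsilon)$ cover $S_n\cap B_{\Lambda^2}$. If the $i$-th and $j$-th balls intersect, then the $i$-th lies in $D_{n,i}\cap D_{n,j}$. By (1.3) and (3.1),
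$$|c_{n,i}-c_{n,j}|\le c_0^{-1}\varepsilon^{1-Q}.$$
Distinct components of the intersection graph of these balls have disjoint open unions. By Lemma 3.1 with $r=\Lambda$, all balls that meet $S_n\cap B_\Lambda$ belong to one component. Their constants $c_{n,i}$ therefore differ by an amount bounded independently of $n$. Subtract one of these constants from $f_n$ and from all the $c_{n,i}$. Then (3.1) and (A1) give
$$\sup_n\int_{B_\Lambda}|f_n|\,d\mu_n<\infty. \tag{3.2}$$

**Step 2: the limit set.** Along a subsequence, the signed distances $\sigma_n$ converge locally uniformly to a 1-Lipschitz function $\sigma$. Put $E_\infty=\{\sigma>0\}$ and $S_\infty=\{\sigma=0\}$.

Every $z\in S_\infty$ is a limit of points of $S_n$. By (A2), for each $0<\rho\le1$ there are $y^\pm$ with $d(z,y^\pm)\le\rho/2$ and $\pm\sigma(y^\pm)\ge\rho/M$. Thus
$$B(y^\pm,\rho/M)\subset\{\pm\sigma>0\}\cap B(z,\rho). \tag{3.3}$$
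Hence $|S_\infty|=0$, and so $1_{E_n}\to1_{E_\infty}$ in $L^1_{\rm loc}$. By (A1), $\nu_n\mu_n\rightharpoonup\nabla1_{E_\infty}$ as measures in $B_\Lambda$.

Let $y,z\in E_\infty\cap B_2$. For large $n$, (A3) joins them by a path in $B_{2M}$ on which
$$\sigma_n\ge\min\{\sigma_n(y),\sigma_n(z)\}/M.$$
By uniform convergence, $\sigma>0$ on this path when $n$ is large. The same argument works for the other sign. So $\sigma$ satisfies the hypotheses of Lemma 2.2 with $R=2M$.

**Step 3: the weak limit is constant.** By (3.2), along a subsequence $f_n\nu_n\mu_n\rightharpoonup T$ for a finite measure $T$ on $B_\Lambda$. This measure is concentrated on $S_\infty$, because a compact set disjoint from $S_\infty$ misses $S_n$ for large $n$. It is quadratically closed by (2.1) and (3.1). Lemma 2.2 gives a constant $c$ such that
$$(f_n-c)\nu_n\mu_n\rightharpoonup0\quad\text{in }B_2. \tag{3.4}$$

**Step 4: the contradiction.** Let $I=\{i:x_i\in B_{3/2}\}$. For large $n$, the balls $D_{n,i}$ with $i\in I$ cover $S_n\cap B_1$.

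Fix $i\in I$. Since $x_i\in S_\infty$, (3.3) and (1.3) provide $\varphi_i\in C_c^\infty(B(x_i,\varepsilon);\mathbb R^m)$ with
$$|\varphi_i|\le1,\qquad\int\varphi_i\cdot d\nabla1_{E_\infty}>\tfrac12c_0\varepsilon^{Q-1}.$$
For large $n$ we have $\operatorname{spt}\varphi_i\subset D_{n,i}\cap B_2$ and, by (A1),
$$\int\langle\varphi_i,\nu_n\rangle\,d\mu_n\ge\tfrac12c_0\varepsilon^{Q-1}\ge\theta\,\mu_n(D_{n,i}).$$
Write $c_{n,i}-c=(c_{n,i}-f_n)+(f_n-c)$ and use (3.4). This gives
$$\theta\,\mu_n(D_{n,i})\,|c_{n,i}-c|\le\Big|\int(c_{n,i}-c)\langle\varphi_i,\nu_n\rangle\,d\mu_n\Big|\le\omega_n(x_{n,i},3\varepsilon)+o(1).$$
Summing over the finite set $I$, we obtain
$$1=\omega_n(0,1)\le\sum_{i\in I}\int_{D_{n,i}}|f_n-c|\,d\mu_n\le\frac{1+\theta^{-1}}{C_0}+o(1)=\frac12+o(1).$$
This is a contradiction. ∎

### 3.2 Proof of (1.1)

Put $g=|\nabla_Sf|$, $\Lambda'=2\Lambda^2$ and $\beta=4\varepsilon\le1/2$. Assume $\Lambda'r<r_0$.

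In Lemma 3.2, the balls $B(x_i,\varepsilon r/2)$ are disjoint and lie in $B(x,\Lambda'r)$. For $y$ in the $i$-th ball we have $\omega(x_i,3\varepsilon r)\le\omega(y,\beta r)$. Averaging over $y$ and using (1.3) gives
$$\omega(x,r)\le C(\beta r)^{1-Q}\int_{B(x,\Lambda'r)}\omega(y,\beta r)\,d\mu(y)+C_1r\int_{B(x,\Lambda'r)}g\,d\mu, \tag{3.5}$$
where $C=C(G,M)$.

Fix $x_0\in S$ and define
$$J(r,t)=r^{-Q}\int_{B(x_0,t)}\omega(x,r)\,d\mu(x).$$
Integrate (3.5) over $x\in B(x_0,t)$. By Fubini's theorem and (A1),
$$J(r,t)\le C_2\,\beta\,J(\beta r,t+\Lambda'r)+C_3\int_{B(x_0,t+\Lambda'r)}g\,d\mu,$$
where $C_2=C_2(G,M)$ and $C_3=C_3(G,M,\varepsilon)$.

Now fix $\varepsilon$ so that $C_2\beta\le1/2$. Iterating $n$ times gives
$$J(r,t)\le2^{-n}J(\beta^nr,t+2\Lambda'r)+2C_3\int_{B(x_0,t+2\Lambda'r)}g\,d\mu .$$
Since $f$ is Lipschitz on bounded sets, (A1) gives $\omega(y,\rho)\le C_f\rho^Q$ for $\rho\le r$ and $y$ in a bounded part of $S$. So the first term on the right tends to zero.

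Finally, $\omega(x_0,r)\le\omega(x,2r)$ for $x\in B(x_0,r)$. If $2\Lambda'r<r_0$, it follows that
$$c_0r^{Q-1}\omega(x_0,r)\le(2r)^QJ(2r,r)\le2C_3(2r)^Q\int_{B(x_0,(1+4\Lambda')r)}g\,d\mu .$$
Since $\int_{B(x_0,r)}|f-f_{x_0,r}|\,d\mu\le2\omega(x_0,r)$, this proves (1.1) with $\lambda=1+4\Lambda'$.

### 3.3 Upper gradients and quasiconvexity

Let $u:S\to\mathbb R$ be locally Lipschitz, and put
$$\operatorname{Lip}u(y)=\limsup_{S\ni z\to y}\frac{|u(z)-u(y)|}{d(z,y)}.$$
Take a maximal $\varepsilon$-separated set $\{z_i\}\subset S$ and define
$$u^\varepsilon=\frac{\sum_iu(z_i)\psi_{z_i,\varepsilon}}{\sum_i\psi_{z_i,\varepsilon}}.$$
The denominator is at least 1 on $S$. So $u^\varepsilon$ agrees near $S$ with a function in $C^\infty(G)$. On $S$ we have $u^\varepsilon\to u$ locally uniformly, and bounded overlap gives
$$|\nabla u^\varepsilon(y)|\le C\varepsilon^{-1}\sup_{S\cap B(y,2\varepsilon)}|u-u(y)|.$$
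Apply (1.1) to $u^\varepsilon$ and use the reverse Fatou lemma. We get
$$\int_{B(x,r)}|u-u_{x,r}|\,d\mu\le Cr\int_{B(x,\lambda r)}\operatorname{Lip}u\,d\mu\qquad(x\in S,\ \lambda r<r_0). \tag{3.6}$$

If $r_0=\infty$, then $S$ is complete, and it is Ahlfors regular by (A1) and (1.3). In a complete doubling space, (3.6) for Lipschitz functions is equivalent to the weak (1,1)-Poincaré inequality for upper gradients [Ke, Theorem 2]. This proves the last assertion of Theorem A.

For (1.2) we use an argument of Semmes; see [Ch, §17]. Let $x,y\in S$ with $r=d(x,y)<r_0/(2\lambda)$. Let $d_\varepsilon(x,z)\in[0,\infty]$ be the infimum of $\sum d(z_j,z_{j+1})$ over finite chains in $S$ from $x$ to $z$ with steps shorter than $\varepsilon$.

For every $N$, the function $u=\min\{d_\varepsilon(x,\cdot),N\}$ is locally 1-Lipschitz. By (3.6), (A1) and (1.3), its mean oscillation on a ball of radius $\rho\le2r$ centred on $S$ is at most $C\rho$. Telescoping over the balls $B(x,2^{1-j}r)$ and $B(y,2^{-j}r)$, $j\ge0$, gives $|u(x)-u(y)|\le Cr$. Here $C$ is independent of $\varepsilon$ and $N$. Hence $d_\varepsilon(x,y)\le Cr$.

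Join consecutive points of an almost optimal chain by geodesics of $G$. This gives a curve from $x$ to $y$ of length at most $2Cr$, within distance $\varepsilon$ of $S$. As $\varepsilon\to0$, the Arzelà–Ascoli theorem gives a Lipschitz curve in the closed set $S$ with the same endpoints and length bound. Lipschitz curves are horizontal. This proves (1.2) after doubling $\lambda$, and completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

### 4.1 Graphs and level sets

**Lemma 4.1.** *In any Carnot group, the supergraph $E=\{w\exp(tX):w\in W_X,\ t>\phi(w)\}$ of an intrinsic $L$-Lipschitz graph $\Gamma$ belongs to $\mathcal C(M,\infty)$, with $M=M(G,L)$.*

*Proof.* Intrinsic Lipschitz functions are continuous [FS]. So $E$ is open, $\partial E=\Gamma$, and $E^-$ is the open subgraph. Write $e_t=\exp(tX)$. The cones
$$\mathcal K^\pm=\{we_t:w\in W_X,\ \pm t>L\,d(0,w)\}$$
are open, connected and dilation invariant. For $p\in\Gamma$, the set $p\mathcal K^\pm$ misses $\Gamma$ and contains $pe_{\pm1}$. Hence $p\mathcal K^\pm\subset E^\pm$.

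Choose $a\in(0,1)$ such that $B(e_{\pm1},a)\subset\mathcal K^\pm$, and such that $\exp(-Y)\in\mathcal K^-$ for all $Y\in V_1$ with $|Y-X|\le a$. Choose $N\ge1$ such that $d(qe_{\pm1},e_{\pm1})<a/2$ for $q\in B_{1/N}$. By compactness of the unit sphere of $V_1$, both choices can be made independently of $X$.

By dilation,
$$d(pe_t,\Gamma)\ge a|t|\qquad(p\in\Gamma). \tag{4.1}$$
This gives (A2), with $y^\pm=xe_{\pm r/2}$.

For (A3), let $x\in\Gamma$ and $y\in E\cap B(x,r)$. Write $y=pe_{t_0}$ with $p\in\Gamma$, so that $t_0\ge d(y,\Gamma)$. By dilation, $d(ye_{Nr},xe_{Nr})<aNr/2$. Follow $t\mapsto ye_t$ for $0\le t\le Nr$, and then a geodesic to $xe_{Nr}$. This path lies in $B(x,2Nr)$. By (4.1), its distance from $\Gamma$ is at least $\frac a2d(y,\Gamma)$. Its endpoint does not depend on $y$, so (A3) follows for $E^+$. The argument for $E^-$ is the same.

For (A1), let $|Y-X|\le a$. For $p\in\Gamma$ and $t>0$ we have $p\exp(-tY)\in E^-$. So a forward integral curve of $Y$ that starts in $E$ never reaches $\Gamma$. Hence $Y1_E$ is a nonnegative distribution, and therefore a measure. It satisfies
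$$(Y1_E)(B(x,r))\le-\int_EY\psi_{x,r}\le Cr^{Q-1}.$$
Since $2aX_i=(X+aX_i)-(X-aX_i)$, the set $E$ has locally finite perimeter and (A1) holds. ∎

**Lemma 4.2.** *Let $\Sigma\ni0$ be a $C^1_H$ submanifold of codimension $k$. There is a subspace $P\subset V_1$ of codimension $k$ with the following property. Let $\Pi:V_1\to P^\perp$ be the orthogonal projection. For each $\eta>0$ there is $F\in C^1_H(G;P^\perp)$ such that $\|\nabla F-\Pi\|\le\eta$ on $G$ and $\{F=0\}$ coincides with $\Sigma$ near $0$.*

*Proof.* Let $F_0$ be a local defining map and put $P=\ker\nabla F_0(0)$. After composing with a linear isomorphism, $\nabla F_0(0)=\Pi$. Put $H=\Pi\circ\pi$. On $B_{2r}$ we have $\nabla(F_0-H)=o(1)$ and $F_0-H=o(r)$ as $r\to0$. Take $F=H+\psi_{0,r}(F_0-H)$ with $r$ small. ∎

### 4.2 (i) implies (iii), (iv) and (v)

Lemma 4.1 and Theorem A give (iii) and (iv).

For (v), apply Lemma 4.2 with $k=1$ and $\eta=1/2$, and identify $P^\perp=\mathbb RX$ with $\mathbb R$. Then $XF\ge1/2$, so $\{F=0\}$ is a graph over all of $W_X$. Also $F$ is $\frac32$-Lipschitz. If $p$ and $pw\exp(tX)$ are zeros of $F$, then
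$$\tfrac12|t|\le|F(pw)|\le\tfrac32d(0,w).$$
So $\{F=0\}$ is an intrinsic 3-Lipschitz graph. For points close to $0$, the curves given by (iii) are short. They therefore stay in the region where this graph coincides with $\Sigma$. This proves (v).

### 4.3 (i) implies (ii)

We slice by vertical hyperplanes, as Monti and Vittone do in $\mathbb H^n$ [MV]. Assume $x=0$ and $r=1$. Write $W=W_X$, $P=X^\perp$, $h=h_X$ and $e_t=\exp(tX)$. Let $\nabla_P$ be the $P$-component of $\nabla$.

By (i), $W$ is a Carnot group with first layer $P$, distance $d_W$ and homogeneous dimension $Q-1$. Let $D_\rho$ denote its balls centred at $0$. By (iii) with $\phi=0$, there is $\rho=\rho(G)\geq1$ such that $W\cap B_3\subset D_\rho$.

Conjugation by $e_t$ preserves the Haar measure $dw$ of $W$. So, after normalizing $dw$, the Haar measure of $G$ is $dt\,dw$ in both coordinate systems $e_tw$ and $we_t$. For subsets of $W$, $|\cdot|$ refers to $dw$.

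For smooth $v$ on $W$ we have Varopoulos's inequality [Va]:
$$\int_{D_\rho}\int_{D_\rho}|v(w)-v(w')|\,dw\,dw'\le2\rho\,|D_{2\rho}|\int_{D_{3\rho}}|\nabla_Pv|\,dw. \tag{4.2}$$
Indeed, write $w'=wz$ with $z\in D_{2\rho}$. Integrate $|\nabla_Pv|$ along the left translate by $w$ of a geodesic from $0$ to $z$, and use the right invariance of $dw$.

Let $u$ be smooth. For $|t|<1$ put
$$a(t)=\frac1{|D_1|}\int_{D_1}u(we_t)\,dw,\qquad b(t)=a(t)+\int_{-1}^t(a')_-,$$
where the subscript denotes the negative part. The function $b$ is nondecreasing, and
$$0\le b-a\le|D_1|^{-1}\int_{B_2}(Xu)_-.$$
The number $a(t)$ is the mean of $w\mapsto u(e_tw)$ over $e_{-t}D_1e_t$. This is a subset of $D_\rho$ of measure $|D_1|$. So (4.2) gives
$$\int_{D_\rho}|u(e_tw)-a(t)|\,dw\le(2\rho)^Q\int_{D_{3\rho}}|\nabla_Pu|(e_tw)\,dw .$$
Every point of $B_1$ has the form $e_tw$ with $|t|<1$ and $w\in D_\rho$. Integrating in $t$, we obtain
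$$\int_{B_1}|u-b\circ h|\le C(G)\int_{B_{1+3\rho}}\big(|\nabla_Pu|+(Xu)_-\big). \tag{4.3}$$

Apply this to the mollification $u=(1_E)_\varepsilon$, with $\lambda=2+3\rho$. Both the norm of the $P$-component of $\nu$ and $\langle\nu,X\rangle_-$ are at most $|\nu-X|$. So for small $\varepsilon$ the right side of (4.3) is at most $C\int_{B_\lambda}|\nu-X|\,d\mu$.

Since $b$ is continuous and nondecreasing, $\{b\circ h>1/2\}$ agrees in $B_1$ with $\{h>c_\varepsilon\}$ for some $c_\varepsilon\in[-1,1]$. Therefore
$$\big|(E\triangle\{h>c_\varepsilon\})\cap B_1\big|\le2\int_{B_1}|1_E-b\circ h|\le2\int_{B_1}|1_E-u|+C\int_{B_\lambda}|\nu-X|\,d\mu .$$
Let $\varepsilon\to0$ along a sequence for which $c_\varepsilon$ converges. This proves (ii).

### 4.4 The converses

The obstruction is the one found in [LNPV]. Suppose $G$ is not hypergenerated. Then there are a unit vector $X$ and a nonzero $\ell\in V_2^*$ that vanishes on $[P,P]$, where $P=X^\perp$. Define
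$$f(\exp(tX)w)=\ell\big((\log w)_2\big),\qquad w\in W_X,$$
where the subscript denotes the $V_2$-component. By the Baker–Campbell–Hausdorff formula, $Yf=0$ on $G$ for every $Y\in P$.

On $S=W_X$ we thus have $\nabla_Sf=0$, and $f$ is constant along horizontal curves in $S$. But $f$ takes both signs on $S$ arbitrarily near $0$. So (iii), (iv) and (v) fail.

Moreover $Xf(0)=0$, so $E=\{h_X+f>0\}$ has $\nu=X$ near $0$. If (ii) held, $E$ would agree a.e. near $0$ with some $\{h_X>c\}$. Since $\partial E$ is a smooth hypersurface through $0$, we would have $c=0$. But the open set $E\cap\{h_X<0\}$ meets every neighbourhood of $0$. So (ii) fails. ∎

## 5. Proof of Theorem C

**(a) implies (b).** Near any of its points, a $C^{1,1}$ hypersurface coincides with the boundary $S$ of a bounded connected $C^{1,1}$ domain $E$ with connected exterior. To see this, write the hypersurface as a Euclidean graph, and apply the corresponding shear to a smooth convex body with a flat face. By Theorem A, it suffices to show that $E\in\mathcal C(M,r_0)$ for some $M$ and $r_0$.

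Monti and Morbidelli [MM] proved that bounded connected $C^{1,1}$ domains in groups of step 2 are non-tangentially accessible; in step 1 this is classical. This means that the corkscrew condition (A2) holds at small scales, together with the Harnack chain condition. The latter says that two points of the domain at distance at least $\rho$ from the boundary, and at most $A\rho$ from each other, are joined by a chain of at most $N(A)$ successively intersecting balls in the domain. The radii of these balls are comparable to their distances from the boundary.

Apply this to $E$ and to $D\setminus\overline E$, where $D$ is a large Euclidean ball. To get (A3), take $y\in E^\pm\cap B(x,r)$ with $r$ small, and let $y'\in S$ be a nearest point to $y$. List the following points in order:

- the point $y$;
- the corkscrew points at $y'$ for the scales $2^jd(y,S)<r$, $j\ge0$;
- the corkscrew point at $x$ for the scale $r$.

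Consecutive points are joined by Harnack chains with boundedly many balls. These chains lie in $B(x,Cr)$ and stay at distance at least $d(y,S)/C$ from $S$. The last point does not depend on $y$, so (A3) holds.

It remains to check (A1). Let $\mathbf n$ be the Euclidean inner unit normal and $dA$ the Euclidean area on $S$. For $Y\in\mathfrak g$ we have $Y1_E=\langle Y,\mathbf n\rangle\,dA$, with the Euclidean scalar product. Hence
$$\Big|\int_S\psi_{x,r}\langle Y,\mathbf n\rangle\,dA\Big|=\Big|\int_EY\psi_{x,r}\Big|\le C|Y|r^{Q-j}\qquad(Y\in V_j). \tag{5.1}$$
Also $\mu=|\mathbf n_H|\,dA$, where $\mathbf n_H=(\langle X_i,\mathbf n\rangle)_i$. The functions $\langle Y,\mathbf n\rangle$ are Euclidean Lipschitz on the compact set $S$, hence $d$-Lipschitz. Let $L$ be a $d$-Lipschitz constant of $\mathbf n_H$. There are two cases.

*Case 1: $|\mathbf n_H(x)|>6Lr$.* Take $Y=\mathbf n_H(x)/|\mathbf n_H(x)|\in V_1$. Then $|\mathbf n_H|\le2\langle Y,\mathbf n\rangle$ on $S\cap B(x,2r)$. So (5.1) with $j=1$ gives (A1).

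*Case 2: $|\mathbf n_H(x)|\le6Lr$.* Then $|\mathbf n_H|\le8Lr$ on $S\cap B(x,2r)$. For small $r$ this cannot happen in step 1. In step 2, $V_1\oplus V_2$ spans every tangent space. By compactness, for small $r$ there is a unit $Y\in V_2$ with $\langle Y,\mathbf n\rangle\ge c$ on $S\cap B(x,2r)$, where $c>0$ is independent of $x$ and $r$. So (5.1) with $j=2$ gives $\mu(B(x,r))\le Cr\cdot r^{Q-2}$.

This proves (b) and the local Poincaré inequality. Clearly (b) implies (c).

**(c) implies (a), and sharpness.** By §4.4, (c) forces $G$ to be hypergenerated.

Suppose $s\ge2$. Extend $X_1,\dots,X_m$ to a graded basis containing a vector $Z\in V_s$. Let $x_1$ and $z$ be the exponential coordinates corresponding to $X_1$ and $Z$. For $1<\gamma<s$ put
$$\Sigma=\{z=|x_1|^\gamma\},\qquad q_t=\exp(t^\gamma Z),\qquad p_t^\pm=q_t\exp(\pm tX_1).$$
Since $Z$ is central, $p_t^\pm\in\Sigma$. Also $d(p_t^+,p_t^-)=2t$.

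Every path in $\Sigma$ between these two points contains a point $q$ with $x_1(q)=z(q)=0$. Then $z(q_t^{-1}q)=-t^\gamma$, so $d(q_t,q)\ge ct^{\gamma/s}$ by homogeneity. Hence
$$\frac{d_\Sigma(p_t^+,p_t^-)}{d(p_t^+,p_t^-)}\ge\frac{ct^{\gamma/s}-t}{2t}\longrightarrow\infty\qquad(t\to0^+).$$
If $s\ge3$, the choice $\gamma=2$ gives a smooth hypersurface that violates (c). If $s=2$, the choice $\gamma=1+\alpha$ with $0<\alpha<1$ gives the $C^{1,\alpha}$ counterexample. ∎

## 6. Proof of Theorem D

Suppose $[\mathfrak g,\mathfrak g]\not\subset\operatorname{Lie}(P)$ for some $P$ of codimension $k$. Put $W=\exp(P\oplus[\mathfrak g,\mathfrak g])$. Horizontal curves in $W$ that start at $0$ stay in $\exp\operatorname{Lie}(P)\ne W$. So $W$ is not locally quasiconvex, as observed in [LNPV].

Conversely, let $G$ be hypergenerated of order $k$. We use successive approximation, as in proofs of Chow's theorem under weak regularity [KV]. Translate the given point of $\Sigma$ to $0$. Take $P$, $\Pi$ and $F$ from Lemma 4.2, with $\eta\le1/4$ to be chosen.

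Put $H=\Pi\circ\pi$. By hypothesis, $W=\ker H$ is a Carnot group with first layer $P$. Homogeneous norms on $W$ are equivalent, so $d_W\le C_Pd$ on $W$.

**Claim.** If $\eta$ is small in terms of $G$ and $P$, the following holds for all $x,y\in\{F=0\}$. There is a horizontal curve in $\{F=0\}$, of length at most $2C_Pd(x,y)$, from $x$ to a point $x'$ with $d(x',y)\le d(x,y)/2$.

The bound $\|\nabla F-\Pi\|\le\eta$ is preserved when $F$ is replaced by $r^{-1}F(x\,\delta_r(\cdot))$. So assume $x=0$ and $d(0,y)=1$. Since $F-H$ is $\eta$-Lipschitz, $|H(y)|\le\eta$. The point $w=y\exp(-H(y))$ lies in $W$ and satisfies $d(w,y)\le\eta$. Choose a control $v:[0,1]\to P$ with $|v|\le2C_P$ whose horizontal curve joins $0$ to $w$.

Let $R(z)$ be the orthogonal projection of $V_1$ onto $\ker\nabla F(z)$. The map $\nabla F(z)$ has rank $k$, and its nonzero singular values are at least $1/2$. So $R$ is continuous, and
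$$|R(z)v-v|\le2|\nabla F(z)v|\le2\eta|v|\qquad(v\in P).$$
By Carathéodory's existence theorem, there is a horizontal curve $\gamma$ with $\gamma(0)=0$ and control $R(\gamma(t))v(t)$. Its speed is at most $2C_P$, so it exists on all of $[0,1]$. By the chain rule, $F\circ\gamma=0$.

The control of $\gamma$ differs from $v$ by at most $4C_P\eta$, and both curves stay in a fixed compact set. Apply Gronwall's inequality to the smooth fields $X_i$, and use the uniform continuity of $d$ on compact sets. This gives $d(\gamma(1),w)\le1/4$ when $\eta$ is small. Hence $d(\gamma(1),y)\le1/2$, which proves the claim.

Iterate the claim with $y$ fixed, and concatenate the curves. We obtain a horizontal curve in $\{F=0\}$ from $x$ to $y$ of length at most $4C_Pd(x,y)$. If $x$ and $y$ are close to $0$, this curve stays in the region where $\{F=0\}$ coincides with $\Sigma$. ∎
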